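\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\af}{\mathfrak a}
\newcommand{\bfr}{\mathfrak b}
\newcommand{\mf}{\mathfrak m}
\newcommand{\nf}{\mathfrak n}
\newcommand{\pf}{\mathfrak p}
\newcommand{\qf}{\mathfrak q}
\newcommand{\Qf}{\mathfrak Q}
\newcommand{\ab}{\mathbf a}
\newcommand{\ub}{\mathbf u}
\newcommand{\wb}{\mathbf w}
\newcommand{\zb}{\mathbf z}
\newcommand{\eb}{\boldsymbol\epsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Oc}{\mathcal O}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
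\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Ideals with Minimal Singularity Thresholds]{Ideals with Minimal Singularity Thresholds in Regular Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Demailly--Pham inequality bounds the log canonical threshold of an ideal from below in terms of its mixed multiplicities. Baily extended the inequality to $F$-thresholds and classified the homogeneous ideals attaining it.

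We classify all ideals attaining the bound in a regular local ring of equal characteristic, assumed excellent in characteristic zero. In characteristic zero they are, up to integral closure, generated by powers of local coordinates, as conjectured by Bivi\`a-Ausina and Baily. In positive characteristic the analogous description holds after a finite extension, which cannot always be taken purely inseparable. We also prove Baily's conjecture on valuations and determine the equality case for plurisubharmonic functions.
\end{abstract}
\maketitle

\section{Introduction}
Let $(R,\mf)$ be an $n$-dimensional regular local ring containing a field, and let $I$ be a nonzero proper ideal. We measure the singularities of $I$ by a threshold $c(I)$. In characteristic zero, where we assume $R$ excellent, this is the log canonical threshold. In characteristic $p>0$ it is the $F$-threshold $c^{\mf}(I)$, which is the $F$-pure threshold when $R$ is $F$-finite.

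Skoda's inequality says that $c(I)$ is at least the reciprocal of the order of $I$. If $I$ has height at least $l$, one can do better using the multiplicities $\sigma_j(I)$ of the restrictions of $I$ to general smooth germs of dimension $j\leq l$:
\begin{equation}\label{eqn:DP}
c(I)\ \geq\ E_l(I):=\frac{1}{\sigma_1(I)}+\frac{\sigma_1(I)}{\sigma_2(I)}+\dots+\frac{\sigma_{l-1}(I)}{\sigma_l(I)}.
\end{equation}
Over $\C$, this was proved by Demailly and Pham \cite{DP} for $l=n$ and by Rashkovskii \cite{Ras1} for all $l$, in both cases for plurisubharmonic functions. The version above is due to Baily \cite[Theorem A]{Bai}.

Ideals generated by powers of $l$ coordinates attain the bound, and several results point to a converse. De Fernex, Ein and Musta\c t\u a \cite{dFEM} showed that the weaker bound $c(I)\geq n\,e(I)^{-1/n}$ is attained only when $\overline I$ is a power of $\mf$. Bivi\`a-Ausina \cite{Biv2} treated the ideals of finite colength which have the same threshold as the smallest monomial ideal containing them. The main theorem of \cite{Bai} states that a \emph{homogeneous} ideal in a polynomial ring over a perfect field attains \eqref{eqn:DP} only if, up to integral closure, it is generated by powers of $l$ independent linear forms.

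Extending a conjecture of Bivi\`a-Ausina, Baily predicted the same conclusion for all ideals of $\C[[x_1,\dots,x_n]]$, with formal coordinates in place of linear forms \cite[Conjecture 6.2]{Bai}, and verified it for $l=1$ and for $n=2$. He also observed that the prediction fails in characteristic $p$, where $(x^p+y^{p+1})$ attains the bound, and he classified the ideals with $c(I)=E_1(I)$ in that setting \cite{Bai2}.

Our main result removes the homogeneity hypothesis for every $n$ and $l$, in every characteristic, and over every residue field.

\begin{Theoremx}\label{thm:A}
Let $(R,\mf)$ be an $n$-dimensional regular local ring containing a field, and let $I$ be a proper ideal of height at least $l\geq1$.
\begin{enumerate}[(1)]
\item Suppose that $R$ is excellent of characteristic zero. Then $c(I)=E_l(I)$ if and only if there are a regular system of parameters $y_1,\dots,y_n$ of $R$ and positive integers $d_1\leq\dots\leq d_l$ such that
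\[
\overline I=\overline{(y_1^{d_1},\dots,y_l^{d_l})}.
\]
\item Suppose that $R$ has characteristic $p>0$. Then $c(I)=E_l(I)$ if and only if there are a module-finite extension domain $S$ of $\widehat R$, generators $y_1,\dots,y_n$ of $\mf S$, and positive rational numbers $d_1\leq\dots\leq d_l$ such that $y_j^{d_j}\in S$ and
\[
\overline{IS}=\overline{(y_1^{d_1},\dots,y_l^{d_l})}.
\]
\end{enumerate}
In both cases, necessarily $d_j=\sigma_j(I)/\sigma_{j-1}(I)$, where $\sigma_0(I)=1$.
\end{Theoremx}

Part (1) proves \cite[Conjecture 6.2]{Bai}, and the coordinates exist in $R$ itself, without completing. In part (2), the $y_j$ generate the extension of $\mf$, which is in general smaller than the maximal ideal of $S$. We recover the homogeneous theorem in Remark~\ref{rmk:homogeneous}.

We deduce part (1) from the following theorem, which proves \cite[Conjecture 6.3]{Bai}. Here $A(v)$ is the log discrepancy of a valuation $v$, and $E_l(v)$ is the asymptotic value of $E_l$ on its valuation ideals; one always has $A(v)\geq E_l(v)$.

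\begin{Theoremx}\label{thm:B}
Let $R$ be an excellent regular local ring containing $\Q$. Let $v$ be a valuation on $R$ with $A(v)<\infty$ whose center has height at least $l$. Then $A(v)=E_l(v)$ if and only if $v$ is monomial in $l$ members of a regular system of parameters of $R$.
\end{Theoremx}

The same method applies in the original setting of Demailly and Pham. For a plurisubharmonic germ $\varphi$ at $0\in\C^n$, let $c(\varphi)$ be the supremum of the $t$ such that $e^{-2t\varphi}$ is integrable near $0$, and let $e_j(\varphi)$ be the Lelong number of $(dd^c\varphi)^j$ at $0$.

\begin{Theoremx}\label{thm:C}
Let $\varphi\not\equiv-\infty$ be a plurisubharmonic germ at $0\in\C^n$ with $e_1(\varphi)>0$, and let $1\leq l\leq n$. If $l\geq2$, assume that $\varphi$ is locally bounded outside an analytic set of codimension at least $l$. Set $d_j=e_j(\varphi)/e_{j-1}(\varphi)$. Then $c(\varphi)=\frac1{d_1}+\dots+\frac1{d_l}$ if and only if there are holomorphic coordinates $y_1,\dots,y_n$ centered at $0$ such that
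\[
\varphi\leq\max_{1\leq j\leq l}d_j\log|y_j|+O(1).
\]
\end{Theoremx}

The case $l=1$ is a theorem of Guan and Zhou \cite{GZ}. Rashkovskii treated multi-circled functions \cite{Ras1} and the case $d_1=\dots=d_l$ \cite{Ras1,Ras2}.

The proof of Theorem~\ref{thm:A} has four steps.
\begin{enumerate}[(1)]
\item As in \cite{dFEM,DP,Biv2,Bai}, we study initial terms in general coordinates. Equality in \eqref{eqn:DP} forces the initial exponents of $I^m$ to fill the region $\sum u_j/d_j\geq m$, up to a negligible set.
\item In characteristic zero, the restriction theorem turns these exponents into elements of order one in multiplier ideals of $I$. A valuation computing $c(I)$ is so large on these elements that it must be monomial.
\item In characteristic $p$, duality in the rings $R/\mf^{[q]}$ shows that the required generators $y_j$ exist up to an arbitrarily small error.
\item We remove the error in a finite extension. This uses Smith's theorem on tight closure of parameter ideals and a Cohen--Macaulay property of an extended Rees algebra over the absolute integral closure.
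\end{enumerate}

The extra freedom in Theorem~\ref{thm:A}(2) is needed already for $\mf$-primary ideals in dimension two. By Example~\ref{ex:fractional}, the $d_j$ need not be integers. By Example~\ref{ex:separable}, the extension $S$ cannot always be chosen purely inseparable. We do not consider mixed characteristic.

\section{Preliminaries}
\begin{assumption}
Throughout, $(R,\mf,k)$ is an $n$-dimensional regular local ring containing a field, excellent if the characteristic is zero, and $1\leq l\leq n$. In characteristic $p$, the letters $q,q',Q$ denote powers of $p$.
\end{assumption}
We write $\lambda$ for length and $\N=\Z_{\geq0}$. The unit vectors are $\eb_i$, their sum is $\mathbf 1$, and $|\ab|=\sum a_i$. We set $I^r=R$ for $r\leq0$.

\subsection{Thresholds}
In characteristic $p$, we have $c(I)=\lim_{q}\frac1q\max\{r:I^r\not\subseteq\mf^{[q]}\}$.

\begin{prop}[{see \cite[\S2.1]{Bai} and \cite[\S1]{MTW}}]\label{prop:c}
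Let $I,J$ be nonzero proper ideals.
\begin{enumerate}[(i)]
\item If $I\subseteq J$, then $c(I)\leq c(J)$. Also $c(\overline I)=c(I)$ and $c(I^m)=c(I)/m$.
\item We have $c(I+J)\leq c(I)+c(J)$. Thus $c((y_1^{b_1},\dots,y_r^{b_r}))\leq\sum1/b_i$ for $y_i\in\mf$.
\item The threshold does not increase on passing to a regular quotient of $R$. It is unchanged by completion and by extension of the coefficient field.
\item In characteristic $p$, we have $I^r\subseteq\mf^{[q]}$ whenever $r>c(I)q$.
\end{enumerate}
\end{prop}

\subsection{Integral Closure and Mixed Multiplicities}
A \emph{finite extension} of a complete local domain means a module-finite extension domain; it is again complete and local. If $d$ is a positive rational number, $y^d$ denotes any element $g$ with $g^b=y^{bd}$ for some positive integer $b$ such that $bd\in\Z$. Two choices differ by a root of unity. Multiplicities in a finite extension of $R$ are computed with lengths over $R$.

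\begin{prop}[{\cite[Corollary 6.8.5 and Chapter 11]{HS}}]\label{prop:mult}
Let $R$ be complete and let $S$ be a finite extension of $R$.
\begin{enumerate}[(i)]
\item (Rees) Ideals $J\subseteq K$ of finite colength in $S$ satisfy $e(J)=e(K)$ if and only if $\overline J=\overline K$.
\item Every ideal $J\subseteq S$ satisfies $\bigcap_N\overline{J+\mf^NS}=\overline J$.
\item If $J\subseteq R$ is $\mf$-primary, then $e(JS)=\rk_R(S)\,e(J)$.
\item If $z_1,\dots,z_n$ is a system of parameters of $S$, then $e(z_1^{b_1},\dots,z_n^{b_n})=b_1\cdots b_n\,e(z_1,\dots,z_n)$.
\end{enumerate}
\end{prop}
We also use that integral closures of ideals contract to integral closures under integral extensions and under faithfully flat extensions \cite[\S1.6]{HS}.

Let $I$ be a proper ideal of height at least $l$, and let $j\leq l$. Following \cite{Biv1}, $\sigma_j(I)$ is the supremum over $t$ of the mixed multiplicity of $j$ copies of $I+\mf^t$ and $n-j$ copies of $\mf$. Given a regular system of parameters $x_1,\dots,x_n$, we put
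\[
R_j=R/(x_{j+1},\dots,x_n).
\]

\begin{prop}[{\cite{Biv1}; see \cite[\S2.4]{Bai}}]\label{prop:sigma}
The numbers $\sigma_j(I)$, $j\leq l$, are finite, and they do not increase when $I$ is enlarged. They are unchanged by completion and by extension of the coefficient field, and $\sigma_j(I^m)=m^j\sigma_j(I)$. The ratios
\[
d_j(I):=\sigma_j(I)/\sigma_{j-1}(I)
\]
satisfy $d_1(I)\leq\dots\leq d_l(I)$. If $k$ is infinite and the classes of the $x_i$ in $\mf/\mf^2$ are general, then $\sigma_j(I)=e(IR_j)$.
\end{prop}

\begin{defn}\label{defn:general}
The ideal $I$ is \emph{extremal} if $c(I)=E_l(I)=\sum_{j\leq l}1/d_j(I)$. Coordinates $x_1,\dots,x_n$ are \emph{general for $I$} if for each $j\leq l$ there are $f_1,\dots,f_j\in I$ forming a system of parameters of $R_j$ with
\[
\sigma_j(I)=e(IR_j)=e((f_1,\dots,f_j)R_j).
\]
\end{defn}
If $k$ is infinite, such coordinates exist by Proposition~\ref{prop:sigma} and the existence of minimal reductions. If $R=k[[x_1,\dots,x_n]]$ with $k$ finite, they exist after a finite extension of $k$, since a general choice of linear combinations over $\overline k$ involves only finitely many scalars.

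\subsection{Valuations and Multiplier Ideals}
In this subsection the characteristic is zero. A \emph{valuation on $R$} is a real valuation $v$ of $\Frac(R)$ which is nonnegative on $R$. Its center is the prime $\{f:v(f)>0\}$, and its valuation ideals are $\af_s(v)=\{f\in R:v(f)\geq s\}$. Let $y_1,\dots,y_l$ be part of a regular system of parameters. We call $v$ \emph{monomial in $y_1,\dots,y_l$ with weights} $\wb\in\R_{>0}^l$ if each $\af_s(v)$ is generated by the monomials $y^{\ub}$ with $\wb\cdot\ub\geq s$.

We use the log discrepancy $A(v)$ and the multiplier ideals $\Jc(I^t)$ on excellent regular schemes, as developed in \cite{JM}.

\begin{prop}\label{prop:JM}
Let $I$ be a nonzero proper ideal and $v$ a valuation on $R$.
\begin{enumerate}[(i)]
\item We have $c(I)v(I)\leq A(v)$, with equality for some divisorial $v$. Moreover, $v(\Jc(I^t))\geq t\,v(I)-A(v)$.
\item If $y_1,\dots,y_l$ is part of a regular system of parameters and all $v(y_j)>0$, then $A(v)\geq\sum v(y_j)$. Equality holds if and only if $v$ is monomial in $y_1,\dots,y_l$.
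\item The function $A$ is lower semicontinuous for pointwise convergence.
\item Multiplier ideals commute with regular base change, in particular with completion. If $IR_j\neq0$, then $\Jc((IR_j)^t)\subseteq\Jc(I^t)R_j$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite{JM}: \S1 and Lemma 6.7 for (i), Corollary 5.4 for (ii), Lemma 5.7 for (iii), and Proposition 1.9 and Appendix A for (iv).
\end{proof}

We also need the restriction theorem in the following form \cite[Theorem 9.5.1]{Laz}. If $H$ is a smooth prime divisor on a smooth variety $X$, and $D$ is an effective $\Q$-divisor whose support does not contain $H$, then
\begin{equation}\label{eqn:restriction}
\Jc(H,D|_H)\subseteq\Jc(X,D+\theta H)\cdot\Oc_H\qquad\text{for rational }0\leq\theta<1.
\end{equation}

\subsection{Absolute Integral Closure}
For a domain $T$, let $T^+$ be its integral closure in an algebraic closure of $\Frac(T)$. Define $X^+$ similarly for an integral scheme $X$.

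\begin{theorem}[{Smith \cite[Theorem 5.1]{Smi}}]\label{thm:smith}
Let $T$ be an excellent domain of characteristic $p$ and $\qf$ an ideal of height $r$ generated by $r$ elements. Suppose that $f,g\in T$, $g\neq0$, and $gf^q\in\qf^{[q]}$ for all $q\gg0$. Then $f\in\qf T^+$.
\end{theorem}

\begin{theorem}\label{thm:vanishing}
Let $(P,\nf)$ be a complete local domain of characteristic $p$. Let $X\to\Spec P$ be the blowup of a nonzero ideal, and let $L$ be an ample line bundle on $X$.
\begin{enumerate}[(i)]
\item $H^i_\nf(P^+)=0$ for $i<\dim P$.
\item $H^i(X^+,L^m)=0$ for $i>0$ and $m\geq0$.
\item $H^i(\RG_\nf\RG(X^+,L^m))=0$ for $i<\dim P$ and $m<0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is the theorem of Hochster and Huneke \cite{HH}. Part (iii) is a case of the vanishing theorem for big and semiample line bundles in \cite[\S3]{BMP}. Part (ii) for $m=0$ follows from \cite[Theorem 1.5]{Bha}. For $m>0$, every class comes from a finite cover of $X$, so Serre vanishing shows that it is killed by a power of Frobenius. Frobenius is bijective on $X^+$, so the class is zero.
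\end{proof}

\section{Initial Exponents of Extremal Ideals}
In this section $R=k[[x_1,\dots,x_n]]$, with $k$ of any characteristic.

\subsection{Supporting Weights}
For $0\neq f\in R$, let $\ini(f)\in\N^n$ be the exponent $\ub$ in the support of $f$ for which $(u_n,\dots,u_1)$ is lexicographically smallest. In this order $\mathbf 0<\eb_1<\dots<\eb_n$. For an ideal $J$, put $\ini(J)=\{\ini(f):0\neq f\in J\}$.

We have $\ini(fg)=\ini(f)+\ini(g)$, so $\ini(J)+\N^n=\ini(J)$. The image of $f$ in $R_j$ is nonzero exactly when $\ini(f)\in\N^j\times\{0\}$, and then it has the same initial exponent as $f$. Hence $\ini(JR_j)=\ini(J)\cap\N^j$. If $J\supseteq\mf^N$, then
\begin{equation}\label{eqn:length}
\lambda(R/J)=\#(\N^n\setminus\ini(J)).
\end{equation}
Indeed, by truncation, the $\ub\in\ini(J)$ with $|\ub|<N$ are the initial exponents of the polynomials in $J$ of degree less than $N$. Their number is the dimension of that space of polynomials.

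\begin{lemma}\label{lem:lifting}
Suppose that $k$ has characteristic zero. If $J$ is $\mf$-primary, $\ub\in\ini(J)$ and $t\in\Q_{>0}$, then $(\floor{tu_1},\dots,\floor{tu_n})\in\ini(\Jc(J^t))$.
\end{lemma}
\begin{proof}
By truncation, $\ub=\ini(f)$ for a polynomial $f\in J$. By Proposition~\ref{prop:JM}(iv), it suffices to find an element of $\Jc(\mathbb A^n,t\divi f)$ with the stated initial exponent. We do so for every nonzero polynomial $f$ by induction on $n$, the case $n=0$ being trivial.

Let $H=V(x_n)$ and write $f=x_n^{u_n}g$. Then $g|_H\neq0$ and $\ini(g|_H)=(u_1,\dots,u_{n-1})$. With $\theta=tu_n-\floor{tu_n}$, we have
\[
\Jc(t\divi f)=x_n^{\floor{tu_n}}\,\Jc(t\divi g+\theta H).
\]
By induction, $\Jc(H,t\divi g|_H)$ has an element with initial exponent $(\floor{tu_1},\dots,\floor{tu_{n-1}})$. By \eqref{eqn:restriction}, it lifts to some $h\in\Jc(t\divi g+\theta H)$. Then $x_n^{\floor{tu_n}}h$ is the required element.
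\end{proof}

The next lemma is a form of the supporting hyperplane argument of \cite{dFEM}, which is also used in \cite{DP,Biv2,Bai}.

\begin{lemma}\label{lem:support}
Let $I$ be $\mf$-primary. There is $\ab\in\R^n_{>0}$ such that $|\ab|=c(I)$ and $\ab\cdot\ub\geq m$ for all $m\geq1$ and $\ub\in\ini(I^m)$. Any such $\ab$ satisfies
\begin{equation}\label{eqn:products}
a_1\cdots a_j\geq 1/e(IR_j)\qquad(1\leq j\leq n),
\end{equation}
and, as $m\to\infty$,
\begin{equation}\label{eqn:missing}
\#\{\ub\in\N^n\setminus\ini(I^m):\ab\cdot\ub\geq m\}=\Big(e(I)-\frac1{a_1\cdots a_n}\Big)\frac{m^n}{n!}+o(m^n).
\end{equation}
\end{lemma}
We call $\ab$ a \emph{supporting weight} of $I$.
\begin{proof}
Let $\ub=\ini(f)$ with $f\in I^m$, and put $\mu=\max_iu_i$. We claim that $c(I)\geq m/\mu$. In characteristic zero, Lemma~\ref{lem:lifting} gives $\Jc(I^{mt})=R$ for rational $t<1/\mu$. In characteristic $p$, we have $f^r\notin\mf^{[q]}$ whenever $r\mu<q$. The claim follows in both cases.

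Let $\Gamma$ be the closure of $\bigcup_m\frac1m\ini(I^m)$. It is convex by additivity of $\ini$. By the claim, it misses the open convex set $\Omega=(-\infty,1/c(I))^n$. Choose $\ab\neq0$ with $\sup_{\ub\in\Omega}\ab\cdot\ub\leq\inf_{\ub\in\Gamma}\ab\cdot\ub$. The supremum is finite, so all $a_i\geq0$. After scaling so that $|\ab|=c(I)$, the supremum is $1$. Since $\Gamma$ meets every coordinate axis, all $a_i>0$.

The set $\{\ub\in\N^j:\ab\cdot\ub<m\}$ has $m^j/(j!\,a_1\cdots a_j)+o(m^j)$ elements and is disjoint from $\ini(I^mR_j)$. Both remaining assertions now follow from \eqref{eqn:length}.
\end{proof}

\begin{lemma}[{cf. \cite{DP} and \cite[Proposition 10]{Biv2}}]\label{lem:numerical}
Let $w_1\geq\dots\geq w_r>0$. Suppose that $\ab\in\R_{\geq0}^r$ satisfies $a_1\cdots a_j\geq w_1\cdots w_j$ for all $j$. Then $|\ab|\geq|\wb|$, with equality only if $\ab=\wb$.
\end{lemma}
\begin{proof}
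All $a_i$ are positive. Put $w_{r+1}=0$. Using $s-1\geq\log s$ and summation by parts,
\[
|\ab|-|\wb|\geq\sum_iw_i\log\frac{a_i}{w_i}=\sum_j(w_j-w_{j+1})\log\frac{a_1\cdots a_j}{w_1\cdots w_j}\geq0.
\]
The first inequality is strict unless $\ab=\wb$.
\end{proof}

Applying these two lemmas to $IR_l$ in general coordinates gives \eqref{eqn:DP}.

\subsection{Extremal Ideals}
The following lemma lets us pass between height $l$ and height $n$.

\begin{lemma}\label{lem:extremal}
Let $I$ be extremal, put $d_j=d_j(I)$, and suppose that the coordinates are general for $I$. For an integer $N\geq d_l$, set
\[
I_N=I+(x_{l+1}^N,\dots,x_n^N),\qquad\wb=\Big(\frac1{d_1},\dots,\frac1{d_l},\frac1N,\dots,\frac1N\Big)\in\R^n.
\]
\begin{enumerate}[(i)]
\item The vector $\wb$ is a supporting weight of $I_N$, and $e(I_N)=d_1\cdots d_lN^{n-l}$.
\item If $K\supseteq I$ is a proper ideal with $c(K)\leq c(I)$, then $\overline K=\overline I$.
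\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be as in (ii), and put $K_N=K+I_N$. We claim that $e(K_NR_j)\leq1/(w_1\cdots w_j)$ for all $j$. For $j\leq l$, this holds because $e(IR_j)=d_1\cdots d_j$. For $j>l$, take $f_1,\dots,f_l$ as in Definition~\ref{defn:general}. Then
\[
e(K_NR_j)\leq e((f_1,\dots,f_l,x_{l+1}^N,\dots,x_j^N)R_j)=\sigma_l(I)N^{j-l}.
\]
Also $c(K_N)\leq c(I)+(n-l)/N=|\wb|$. By \eqref{eqn:products} and Lemma~\ref{lem:numerical}, every supporting weight of $K_N$ equals $\wb$. Applying \eqref{eqn:products} again gives $e(K_N)=1/(w_1\cdots w_n)$.

The case $K=I$ is (i). In general we get $e(K_N)=e(I_N)$, so Rees's theorem gives $K\subseteq\overline{I+\mf^N}$ for all large $N$. Now (ii) follows from Proposition~\ref{prop:mult}(ii).
\end{proof}

We can now prove the ``if'' direction and the last assertion of Theorem~\ref{thm:A}. For both we may assume that $R$ is complete.

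\begin{prop}\label{prop:if}
Let $I$ be a proper ideal of height at least $l$. Suppose that $S$ is a finite extension of $R$, that $\mf S=(y_1,\dots,y_n)$, and that $\overline{IS}=\overline{(y_1^{d_1},\dots,y_l^{d_l})}$ for rational numbers $0<d_1\leq\dots\leq d_l$. In characteristic zero, assume that $S=R$ and $d_j\in\Z$. Then $I$ is extremal and $d_j(I)=d_j$ for all $j$.
\end{prop}
\begin{proof}
First we show that $c(I)\leq\sum1/d_j$. In characteristic zero this follows from Proposition~\ref{prop:c}. In characteristic $p$ we may assume $S$ normal. Put $D=(y_1^{d_1},\dots,y_l^{d_l})$, and choose $r_0$ such that $I^{r+r_0}S\subseteq D^r$ for all $r$. For $r=\sum\ceil{q/d_j}$, the pigeonhole principle gives $D^r\subseteq(y_1^q,\dots,y_l^q)$. Since $R$ is a direct summand of $S$ \cite{Hoc}, we get $I^{r+r_0}\subseteq\mf^{[q]}S\cap R=\mf^{[q]}$. Letting $q\to\infty$ proves the bound.

Next we show that $\sigma_j(I)\leq d_1\cdots d_j$. If $k_S$ is the residue field of $S$, the $y_i$ give a basis of $\mf S\otimes_Sk_S=(\mf/\mf^2)\otimes_kk_S$. We may therefore choose coordinates which are general for $I$ and satisfy $(y_1,\dots,y_j,x_{j+1},\dots,x_n)=\mf S$. (If $k$ is finite, first adjoin a finite extension of $k$ to both $R$ and $S$.) Let $S_j$ be the quotient of $S$ by a prime lying over $(x_{j+1},\dots,x_n)$. It is a finite extension of $R_j$, of rank $\rho$ say, and $\mf S_j=(y_1,\dots,y_j)S_j$. By Proposition~\ref{prop:mult},
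\[
\rho\,\sigma_j(I)=e(IS_j)\leq e((y_1^{d_1},\dots,y_j^{d_j})S_j)=d_1\cdots d_j\,e(\mf S_j)=\rho\,d_1\cdots d_j.
\]

Lemma~\ref{lem:numerical}, with $a_j=1/d_j(I)$ and $w_j=1/d_j$, now gives $E_l(I)\geq\sum1/d_j\geq c(I)$. By \eqref{eqn:DP}, equality holds throughout, and hence $d_j(I)=d_j$.
\end{proof}

\section{Theorems A and B in Characteristic Zero}
In this section $R$ is excellent of characteristic zero, and not necessarily complete. Let $v$ be a valuation on $R$ with $A(v)<\infty$ whose center has height at least $l$. For $j\leq l$, set
\[
\sigma_j(v)=\inf_{s\in\Z_{>0}}\frac{\sigma_j(\af_s(v))}{s^j},\qquad E_l(v)=\sum_{j=1}^l\frac{\sigma_{j-1}(v)}{\sigma_j(v)}.
\]
Since $\af_s(v)^m\subseteq\af_{sm}(v)$, the infimum is the limit as $s$ runs through the factorials. It therefore agrees with the lower limit used in \cite{Bai}, and the sequence $\sigma_j(v)$ is log convex. Proposition~\ref{prop:JM}(i) gives $c(\af_s(v))\leq A(v)/s$. By \eqref{eqn:DP}, it follows that $\sigma_j(v)\geq\sigma_1(v)^j\geq A(v)^{-j}>0$ and that $E_l(v)\leq A(v)$.

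\begin{theorem}\label{thm:valuation}
Let $v$ be as above and let $w_1\geq\dots\geq w_l>0$ be real numbers. Suppose that
\[
A(v)\leq w_1+\dots+w_l\qquad\text{and}\qquad\sigma_j(v)\leq\frac1{w_1\cdots w_j}\quad(1\leq j\leq l).
\]
Then $v$ is monomial with weights $\wb$ in part of a regular system of parameters of $R$.
\end{theorem}
\begin{proof}
Put $\gamma=|\wb|$ and $\af_s=\af_s(v)$.

\emph{Step 1: the supporting weights converge to $\wb$.} Let $s$ run through the factorials. For each $s$, choose coordinates on $\widehat R$ which are general for $\af_s\widehat R$. Let $\bfr_s$ be the ideal generated by $\af_s$ in $\widehat R_l=k[[x_1,\dots,x_l]]$, and let $\ab^{(s)}\in\R^l$ be $s$ times a supporting weight of $\bfr_s$. Then
\[
|\ab^{(s)}|=s\,c(\bfr_s)\leq s\,c(\af_s)\leq\gamma,\qquad a^{(s)}_1\cdots a^{(s)}_j\geq\frac{s^j}{\sigma_j(\af_s)}.
\]
By Lemma~\ref{lem:numerical}, every limit point of the bounded sequence $\ab^{(s)}$ equals $\wb$. Thus $\ab^{(s)}\to\wb$. Since $\sigma_l(v)\leq1/(w_1\cdots w_l)$, the nonnegative numbers
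\[
\delta_s=\frac{e(\bfr_s)}{s^l}-\frac1{a^{(s)}_1\cdots a^{(s)}_l}
\]
tend to zero. For fixed $s$, equation \eqref{eqn:missing} reads
\begin{equation}\label{eqn:delta}
\#\{\ub\in\N^l\setminus\ini(\bfr_s^m):\ab^{(s)}\cdot\ub\geq sm\}=\delta_s\frac{(sm)^l}{l!}+o(m^l).
\end{equation}

\emph{Step 2: elements of order one in multiplier ideals.} Fix $j\leq l$ and a rational number $t$ with $\gamma<t<\gamma+w_j$. We claim that for all large $s$,
\begin{equation}\label{eqn:units}
\eb_1,\dots,\eb_j\in\ini(\Jc(\bfr_s^{t/s})).
\end{equation}
Let $i\leq j$ and put $\zb=(\mathbf 1+\eb_i)/t$. Then $\wb\cdot\zb=(\gamma+w_i)/t>1$. Choose $0<\theta<1$ with $\theta\,\wb\cdot\zb>1$, and consider the box $B=\prod_{h=1}^l[\theta z_h,z_h)$. For large $s$, we have $\ab^{(s)}\cdot\ub\geq1$ for all $\ub\in B$, and $\vol(B)>\delta_s/l!$. Fix such an $s$.

The dilated box $smB$ has $\vol(B)(sm)^l+o(m^l)$ lattice points. By \eqref{eqn:delta}, for large $m$ one of them, say $\ub$, belongs to $\ini(\bfr_s^m)$. Each coordinate of $\frac t{sm}\ub$ is strictly smaller than the corresponding coordinate of $\mathbf 1+\eb_i$, so $\floor{\frac t{sm}\ub}\leq\eb_i$ coordinatewise. Lemma~\ref{lem:lifting}, applied to $\bfr_s^m$ with exponent $t/(sm)$, proves \eqref{eqn:units}.

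Series with initial exponents $\eb_1,\dots,\eb_j$ have no constant terms, and their linear parts are in echelon form, hence independent. On the other hand, Proposition~\ref{prop:JM}(i) and (iv) give
\[
\Jc(\bfr_s^{t/s})\subseteq\Jc(\af_s^{t/s})\widehat R_l\subseteq\af_{t-\gamma}\widehat R_l.
\]
So the image of $\af_{t-\gamma}$ in $\mf/\mf^2$ has dimension at least $j$. This conclusion does not involve $s$ or the chosen coordinates.

\emph{Step 3: the coordinates.} Let $\pf$ be the center of $v$. The ideals $\af_r$ are contracted from $R_\pf$, and $R_\pf/\af_{w_j}R_\pf$ has finite length. Hence there are only finitely many distinct $\af_r$ with $0<r<w_j$. Their intersection is $\af_{w_j}$, so $\af_r=\af_{w_j}$ for $r$ slightly less than $w_j$. By Step 2, the image of $\af_{w_j}$ in $\mf/\mf^2$ has dimension at least $j$.

We can therefore choose successively $y_j\in\af_{w_j}$, for $j=1,\dots,l$, with independent classes in $\mf/\mf^2$. By Proposition~\ref{prop:JM}(ii),
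\[
\gamma\geq A(v)\geq v(y_1)+\dots+v(y_l)\geq\gamma.
\]
Thus $v(y_j)=w_j$ for all $j$, and $v$ is monomial in $y_1,\dots,y_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $A(v)=E_l(v)$, apply Theorem~\ref{thm:valuation} with $w_j=\sigma_{j-1}(v)/\sigma_j(v)$.

Conversely, let $v$ be monomial in $y_1,\dots,y_l$ with weights $w_1\geq\dots\geq w_l$. Then $\af_s(v)$ contains every $y_j^{\ceil{s/w_j}}$, so Proposition~\ref{prop:if} gives $\sigma_j(v)\leq1/(w_1\cdots w_j)$. By Lemma~\ref{lem:numerical}, $E_l(v)\geq|\wb|=A(v)$, and hence equality holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
By Proposition~\ref{prop:if}, it remains to describe an extremal ideal $I$. Put $d_j=d_j(I)$. Choose a valuation $v$ with $v(I)=1$ and $A(v)=c(I)=\sum1/d_j$. Its center contains $I$, and $\sigma_j(v)\leq\sigma_j(I)$ because $I^s\subseteq\af_s(v)$. By Theorem~\ref{thm:valuation}, there is a regular system of parameters $y_1,\dots,y_n$ such that $v$ is monomial in $y_1,\dots,y_l$ with weights $1/d_j$.

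Choose an integer $M>0$ with all $Md_j\in\Z$, and put $D=(y_1^{Md_1},\dots,y_l^{Md_l})$. Then $I^M\subseteq\af_M(v)=\overline D$. The ideal $I^M$ is extremal and $c(D)\leq c(I^M)$. Lemma~\ref{lem:extremal}(ii), applied in $\widehat R$, gives $\overline{I^M}=\overline D$.

Passing to the discrete valuation ring $R/(y_i:i\neq j)$, we see that the image of $I$ has order $d_j$. Thus $d_j\in\Z$. The ideals $I$ and $(y_1^{d_1},\dots,y_l^{d_l})$ have $M$-th powers with the same integral closure, so they have the same integral closure.
\end{proof}

\section{Theorem A in Positive Characteristic}
In this section $k$ has characteristic $p>0$ and $R=k[[x_1,\dots,x_n]]$.

\subsection{Approximate Coordinates}
After taking $q$-th roots, the next proposition gives approximations to the generators $y_j$ of Theorem~\ref{thm:A}(2), with an error of order $1/q$.

\begin{prop}\label{prop:approx}
Let $I$ be extremal, put $d_j=d_j(I)$, and suppose that the coordinates are general for $I$. There is an integer $C$ such that, for all $q$ and all $j\leq l$,
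\[
\mf^{[q]}\subseteq I^{\floor{q/d_j}-C}+(x_{j+1}^q,\dots,x_n^q).
\]
\end{prop}
\begin{proof}
By faithful flatness, we may assume that $k$ is perfect. Let $C$ be $n$ plus the number of generators of $I$. Fix $q$, choose an integer $N\geq\max(q,d_l)$, and let $K=I_N$ and $\wb$ be as in Lemma~\ref{lem:extremal}. The ideal $K$ has at most $C$ generators.

It suffices to find, for each $i\leq l$, an element
\begin{equation}\label{eqn:g}
g_i\in\mf^{[q]}\cap K^{\floor{qw_i}-C}\qquad\text{with}\qquad\ini(g_i)=q\eb_i.
\end{equation}
Indeed, the classes of $g_1,\dots,g_j,x_{j+1}^q,\dots,x_n^q$ in $\mf^{[q]}/\mf\mf^{[q]}$ are then in echelon form, so these elements generate $\mf^{[q]}$. The proposition follows because $w_i\geq w_j$ for $i\leq j$, and $K^r\subseteq I^r+(x_{l+1}^q,\dots,x_n^q)$ for all $r$.

Put $H_r=\{\ub\in\N^n:\wb\cdot\ub\geq r\}$. By Lemma~\ref{lem:extremal}(i) and \eqref{eqn:missing}, we have $c(K)=|\wb|$ and
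\begin{equation}\label{eqn:full}
\ini(K^r)\subseteq H_r,\qquad\#(H_r\setminus\ini(K^r))=o(r^n).
\end{equation}
Fix $i\leq l$ and let $Q=qq'$, where $q'\to\infty$. Set
\[
a=\floor{Qw_i},\qquad b=\floor{Q|\wb|}+1-a,\qquad\Delta=\{0,\dots,Q-1\}^n,\qquad\Lambda=R/\mf^{[Q]}.
\]
By Proposition~\ref{prop:c}(iv), $K^a\Lambda$ annihilates $K^b\Lambda$. Since $\Lambda$ is Artinian and Gorenstein, the annihilator of $K^b\Lambda$ has length $\lambda(\Lambda/K^b\Lambda)$. Together with \eqref{eqn:length} and \eqref{eqn:full}, this gives
\[
\lambda(K^a\Lambda)\leq\lambda(\Lambda/K^b\Lambda)\leq\#(\Delta\setminus H_b)+o(Q^n)=\#(\Delta\cap H_a)+o(Q^n).
\]
For the last equality, note that $a+b-(Q-1)|\wb|$ is bounded. So the involution $\ub\mapsto(Q-1)\mathbf 1-\ub$ of $\Delta$ exchanges the two sets, up to $O(Q^{n-1})$ points.

Let $K'=K^a\cap\mf^{[Q]}$. Then
\[
\lambda(R/K')=\lambda(R/K^a)+\lambda(K^a\Lambda)\leq\#(\N^n\setminus H_a)+\#(\Delta\cap H_a)+o(Q^n).
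\]
We also have $\ini(K')\subseteq H_a\setminus\Delta$. By \eqref{eqn:length}, all but $o(Q^n)$ points of $H_a\setminus\Delta$ therefore lie in $\ini(K')$. The subset $Q\eb_i+\{0,\dots,q'-1\}^n$ of $H_a\setminus\Delta$ has $Q^n/q^n$ points. So for large $q'$ there is $f\in K'$ with $\ini(f)=Q\eb_i+\beta$, where $\beta\in\{0,\dots,q'-1\}^n$.

As $k$ is perfect, there is a unique expansion
\[
f=\sum_{\alpha\in\{0,\dots,q'-1\}^n}f_\alpha^{q'}x^\alpha,\qquad f_\alpha\in R.
\]
For any ideal $J$, we have $f\in J^{[q']}$ if and only if all $f_\alpha\in J$. Put $g_i=f_\beta$. The summands have disjoint supports, so $\ini(g_i)=q\eb_i$. From $f\in\mf^{[Q]}$ we get $g_i\in\mf^{[q]}$. Finally, $a\geq q'\floor{qw_i}$ and $K$ has at most $C$ generators. Dividing the exponents of a monomial in these generators by $q'$ shows that $K^a\subseteq(K^{\floor{qw_i}-C})^{[q']}$. Hence $g_i$ satisfies \eqref{eqn:g}.
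\end{proof}

\begin{remark}\label{rmk:homogeneous}
We indicate how to recover \cite[Theorem B]{Bai}. Let $I$ be an extremal homogeneous ideal over a perfect field of characteristic $p$. By Proposition~\ref{prop:approx}, the image of $I^{\floor{q/d_j}-C}\cap\mf^{[q]}$ in $\mf^{[q]}/\mf\mf^{[q]}$ has dimension at least $j$; this statement is insensitive to field extension. Taking components of degree $q$ gives $j$ independent linear forms whose $q$-th powers lie in $I^{\floor{q/d_j}-C}$.

Let $V_s$ be the space of linear forms $y$ with $v(y)\geq s\,v(I)$ for every Rees valuation $v$ of $I$. Then $\dim V_s\geq j$ for all $s<1/d_j$, and hence for $s=1/d_j$. Choose independent $y_j\in V_{1/d_j}$. For sufficiently divisible $M$, the extremal ideal $(y_1^{Md_1},\dots,y_l^{Md_l})$ lies in $\overline{I^M}$ and has the same threshold. We conclude by Lemma~\ref{lem:extremal}(ii), as in the proof of Theorem~\ref{thm:A}(1). In characteristic zero, apply this last step to the linear parts of the coordinates given by Theorem~\ref{thm:A}(1).
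\end{remark}

\subsection{Removing the Error Term}
We first derive a Cohen--Macaulay property from Theorem~\ref{thm:vanishing}. Let $\widetilde P=k[[z_0,\dots,z_n]]$, with maximal ideal $\nf$, and let $\widetilde J=(z_0,\dots,z_l)$. Define
\[
F_m=\overline{\widetilde J^m\widetilde P^+},\qquad\Bc=\bigoplus_{m\in\Z}F_mt^m,
\]
so that $F_m=\widetilde P^+$ for $m\leq0$. Put $U=t^{-1}$, put $Z_i=z_it$ for $0\leq i\leq l$, and put $Z_i=z_i$ for $i>l$. The ring $\Bc$ is the integral closure of $\widetilde P[U,\widetilde Jt]$ in $\widetilde P^+[t,t^{-1}]$. Localizing, we obtain
\begin{equation}\label{eqn:chart}
\Bc[Z_i^{-1}]=\widetilde P[\widetilde J/z_i]^+[Z_i,Z_i^{-1}]\qquad(0\leq i\leq l).
\end{equation}

\begin{lemma}\label{lem:CM}
Let $\Sigma$ be a sequence consisting of one positive power of each of $U,Z_{l+1},\dots,Z_n$ and of each element of some subset of $\{Z_0,\dots,Z_l\}$. Then every member of $\Sigma$ is a nonzerodivisor on $\Bc$ modulo the other members.
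\end{lemma}
\begin{proof}
It suffices to show that the Koszul homology $H_1(\Sigma;\Bc)$ vanishes. Let $X$ be the blowup of $\widetilde J$ and let $L=\widetilde J\Oc_X$. By \eqref{eqn:chart}, the \v Cech complex on $Z_0,\dots,Z_l$ gives, in each degree $m$, an exact triangle
\[
\RG_{(Z_0,\dots,Z_l)}(\Bc)_m\longrightarrow F_m\longrightarrow\RG(X^+,L^m)\xrightarrow{\ +1\ }.
\]
Let $\Cc=\RG_\nf\RG_{(Z_0,\dots,Z_l)}(\Bc)$. For $m\geq0$ we have $F_m=H^0(X^+,L^m)$, so $\Cc_m=0$ by Theorem~\ref{thm:vanishing}(ii). For $m<0$, parts (i) and (iii) of that theorem show that $H^i(\Cc_m)=0$ for $i\leq n$, and that
\[
H^{n+1}(\Cc_m)\longrightarrow H^{n+1}_\nf(F_m)=H^{n+1}_\nf(\widetilde P^+)
\]
is injective. In negative degrees, multiplication by $U$ is the identity map $F_m\to F_{m-1}$. Hence $U$ acts injectively on $H^{n+1}(\Cc)$, and $\RG_{(U)}\Cc$ has no cohomology in degrees at most $n+1$.

The ideal $(U,Z_0,\dots,Z_n)$ of $\Bc$ contains $\nf$, so $\RG_{(U)}\Cc=\RG_{(U,Z_0,\dots,Z_n)}(\Bc)$. The Koszul complex on positive powers of these $n+2$ elements has the same cohomology with coefficients in $\Bc$ as with coefficients in $\RG_{(U,Z_0,\dots,Z_n)}(\Bc)$. Its cohomology therefore vanishes in degrees at most $n+1$. This proves $H_1(\Sigma;\Bc)=0$ when all of $Z_0,\dots,Z_l$ occur in $\Sigma$.

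We now delete the powers of $Z_0,\dots,Z_l$ one at a time. Let $Z$ be such a power and suppose that $H_1(\Sigma,Z;\Bc)=0$. Then $Z$ acts surjectively on $H_1(\Sigma;\Bc)$. The sequence $\Sigma$ contains a nonzerodivisor $U^b$, so $H_1(\Sigma;\Bc)$ is a Koszul homology module of $\Bc/U^b\Bc$. Since $\Bc/U^b\Bc$ vanishes in degrees at most $-b$, the grading of $H_1(\Sigma;\Bc)$ is bounded below. As $Z$ has positive degree, $H_1(\Sigma;\Bc)=0$.
\end{proof}

In the next proof, the extra variable $z_0$ allows us to use Theorem~\ref{thm:smith}, which takes no account of gradings, inside the graded ring $\Bc$.

\begin{prop}\label{prop:exact}
Let $P=k[[z_1,\dots,z_n]]$ and $J=(z_1,\dots,z_l)$. Let $1\leq j\leq l$, and let $b_j\geq\dots\geq b_l$ be positive integers. Put $y_i=z_i^{b_i}$ for $j<i\leq l$ and $y_i=z_i$ for $i>l$. Suppose that $S\subseteq P^+$ is a finite extension of $P$, that $f\in S$, and that for some integer $C\geq0$,
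\[
f^q\in\overline{J^{b_jq-C}S}+(y_{j+1}^q,\dots,y_n^q)S\qquad\text{for all }q\gg0.
\]
Then $f\in\overline{J^{b_j}P^+}+(y_{j+1},\dots,y_n)P^+$.
\end{prop}
\begin{proof}
Embed $P^+$ in $\widetilde P^+$, and regard $f$ as an element of degree zero in $\Bc$. Put $Y_i=Z_i^{b_i}$ for $j<i\leq l$. For $i>l$, put $Y_i=Z_i$ and $b_i=0$. Then $y_i=U^{b_i}Y_i$ for all $i>j$.

\emph{Step 1.} We show that
\begin{equation}\label{eqn:Qi}
f\in\Qf_i:=(U^{b_i},Y_{i+1},\dots,Y_n)\Bc\qquad(j\leq i\leq l).
\end{equation}
Let $T_0=\widetilde P[z_1/z_0,\dots,z_l/z_0]$, an excellent regular domain. Let $T$ be the normalization of $T_0[S]$, which is module-finite over $T_0$. Consider the ideal
\[
\qf=\big(z_0^{b_i},\ y_{i+1}/z_0^{b_{i+1}},\ \dots,\ y_n/z_0^{b_n}\big)\subseteq T_0.
\]
Its radical is the prime $(z_0,z_{i+1}/z_0,\dots,z_l/z_0,z_{l+1},\dots,z_n)$, of height $n-i+1$. By going down, $\qf T$ also has height $n-i+1$, which is the number of its listed generators.

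Since the $b_h$ are nonincreasing, $\qf$ contains $z_0^{b_j}$ and $y_{j+1},\dots,y_n$. Since $T$ is normal and $JT\subseteq z_0T$, we have $\overline{J^rS}\subseteq z_0^rT$ for $r\geq0$. The hypothesis thus gives $z_0^Cf^q\in(\qf T)^{[q]}$ for $q\gg0$. By Theorem~\ref{thm:smith}, $f\in\qf T_0^+$.

Now $z_0=UZ_0$ and $y_h/z_0^{b_h}=Y_h/Z_0^{b_h}$. By \eqref{eqn:chart}, $Z_0^Nf\in\Qf_i$ for some $N\geq1$. Lemma~\ref{lem:CM} lets us cancel $Z_0^N$, which proves \eqref{eqn:Qi}.

\emph{Step 2.} We show by descending induction on $i$ that
\begin{equation}\label{eqn:descend}
f\in(U^{b_i},y_{i+1},\dots,y_n)\Bc\qquad(j\leq i\leq l).
\end{equation}
For $i=l$ this is \eqref{eqn:Qi}. Suppose that it holds for some $i>j$, and write $f=f'+U^{b_i}\zeta$ with $f'\in(y_{i+1},\dots,y_n)\Bc$. Both $f$ and $f'$ lie in $\Qf_{i-1}$, so $U^{b_i}\zeta\in(U^{b_{i-1}},Y_i,\dots,Y_n)\Bc$. By Lemma~\ref{lem:CM}, $U^{b_i}$ is a nonzerodivisor modulo $(Y_i,\dots,Y_n)\Bc$. Hence
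\[
\zeta\in(U^{b_{i-1}-b_i},Y_i,\dots,Y_n)\Bc.
\]
For $h\geq i$, the element $U^{b_i}Y_h$ is a multiple of $y_h$. Multiplying by $U^{b_i}$ therefore gives \eqref{eqn:descend} for $i-1$.

\emph{Step 3.} The degree zero part of \eqref{eqn:descend} for $i=j$ says that
\[
f\in F_{b_j}+(y_{j+1},\dots,y_n)\widetilde P^+.
\]
Choose a prime of $\widetilde P^+$ lying over $z_0\widetilde P$. It meets $P$, and hence $P^+$, in zero. The quotient by this prime is a domain which contains $P^+$ and is integral over $P$, so it equals $P^+$. We obtain a ring retraction $\widetilde P^+\to P^+$ sending $z_0$ to $0$. It maps $F_{b_j}$ into $\overline{J^{b_j}P^+}$, and the result follows.
\end{proof}

\subsection{Constructing the Generators}
\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
By Proposition~\ref{prop:if}, it remains to describe an extremal ideal $I$. After completing and making a finite extension of $k$, we may assume that $R=k[[x_1,\dots,x_n]]$ with coordinates general for $I$. Put $d_i=d_i(I)$, and choose an integer $M>0$ such that all $b_i=M/d_i$ are integers. Then $b_1\geq\dots\geq b_l$.

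Set $y_i=x_i$ for $i>l$. By descending induction, we construct $y_l,\dots,y_1\in R^+$ such that
\begin{equation}\label{eqn:y}
y_i\in x_i+(x_{i+1},\dots,x_n)R^+\qquad\text{and}\qquad y_i^{d_i}\in\overline{IR^+}.
\end{equation}
Suppose that $0\leq j\leq l$ and that $y_{j+1},\dots,y_n$ have been constructed. Take $f_1,\dots,f_j\in I$ as in Definition~\ref{defn:general}, and choose $z_1,\dots,z_n\in R^+$ with
\[
z_i^M=f_i\quad(i\leq j),\qquad z_i^{b_i}=y_i\quad(j<i\leq l),\qquad z_i=x_i\quad(i>l).
\]
Let $S\subseteq R^+$ be a finite extension of $R$ which contains the $z_i$ and is large enough that $(y_{j+1},\dots,y_n)S=(x_{j+1},\dots,x_n)S$. Then $z_1,\dots,z_n$ is a system of parameters of $S$. Put $D=(z_1^M,\dots,z_l^M)S$. We claim that
\begin{equation}\label{eqn:reduction}
\overline{IS}=\overline D.
\end{equation}

By construction $D\subseteq\overline{IS}$. For $N\geq d_l$, Proposition~\ref{prop:mult} and Lemma~\ref{lem:extremal}(i) give
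\begin{align*}
e\big(D+(x_{l+1}^N,\dots,x_n^N)S\big)
&=d_{j+1}\cdots d_l\,N^{n-l}\,e\big((f_1,\dots,f_j,y_{j+1},\dots,y_n)S\big)\\
&=d_{j+1}\cdots d_l\,N^{n-l}\,e\big((f_1,\dots,f_j,x_{j+1},\dots,x_n)S\big)\\
&=d_{j+1}\cdots d_l\,N^{n-l}\rk_R(S)\,\sigma_j(I)\\
&=e(I_NS).
\end{align*}
By Rees's theorem, $IS\subseteq\overline{D+\mf^NS}$ for all large $N$. Proposition~\ref{prop:mult}(ii) now gives \eqref{eqn:reduction}.

If $j=0$, then \eqref{eqn:reduction} is the assertion of the theorem. Suppose that $j\geq1$. The ring $S$ is a finite extension of the power series ring $P=k[[z_1,\dots,z_n]]$, and $P^+=R^+$. With $J=(z_1,\dots,z_l)P$, equation \eqref{eqn:reduction} says that $\overline{IS}=\overline{J^MS}$. Proposition~\ref{prop:approx} therefore gives
\[
x_j^q\in\overline{J^{b_jq-M(C+1)}S}+(y_{j+1}^q,\dots,y_n^q)S\qquad\text{for all }q.
\]
By Proposition~\ref{prop:exact}, there is $y_j\in\overline{J^{b_j}R^+}$ with $y_j-x_j\in(x_{j+1},\dots,x_n)R^+$. Then $y_j^{d_j}\in\overline{J^MR^+}=\overline{IR^+}$. So $y_j$ satisfies \eqref{eqn:y}, and the induction continues.
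\end{proof}

\subsection{Examples}
In both examples $R=k[[x,y]]$ and $l=2$.

\begin{example}\label{ex:fractional}
The exponents need not be integers. Let $f=x^p+y^{p+1}$, $I=(f,xy^p)$ and $N=p^2+p+1$. Then $I^{[p]}=(f^p,fy^{p^2}-y^N)$. Since $\frac1p+\frac{p^2}N\geq1$, this ideal lies in $\overline{(f^p,y^N)}$. Both ideals have multiplicity $p\,e(f,y^N)$, so $\overline{I^p}=\overline{(f^p,y^N)}$.

In $S=k[[x,y^{1/p}]]$, the elements $y_1=x+y^{1+1/p}$ and $y_2=y$ generate $\mf S$, and $\overline{IS}=\overline{(y_1^p,y_2^{N/p})}$. Thus $I$ is extremal, with $d_2(I)=p+1+\frac1p$.
\end{example}

\begin{example}\label{ex:separable}
Purely inseparable extensions do not suffice. Let $p\geq3$ and
\[
f=x^p+x^{p-1}y^{p-1}+y^{p+1},\qquad I=(f,y^{p(p-1)}).
\]
Let $\eta\in R^+$ solve the monic equation $\eta^p+\big((x+y\eta)^{p-1}-x^{p-1}\big)/y=y$, and put $y_1=x+y\eta$. Then $f=y_1^p+y_1^{p-1}y^{p-1}$, so $IR[\eta]$ has the same integral closure as $(y_1^p,y^{p(p-1)})$. Hence $I$ is extremal, with $d_1(I)=p$ and $d_2(I)=p(p-1)$.

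The ring $R$ is free over $P=k[[f,y]]$ with basis $1,x,\dots,x^{p-1}$. The minimal polynomial of $x$ is $G(X)=X^p+y^{p-1}X^{p-1}-F$, where $F=f-y^{p+1}$. Let $v$ be an extension to $R^+$ of the monomial valuation on $P$ with $v(y)=1$ and $v(f)=p(p-1)$. Then $v(F)=p+1$, and $G(x)=0$ gives $v(x)=1+\frac1p<p-1$. The values $v(x^i)$, $0\leq i<p$, are distinct modulo $\Z$, so
\begin{equation}\label{eqn:orthogonal}
v\Big(\sum_{i<p}h_ix^i\Big)=\min_{i<p}v(h_ix^i)\qquad(h_i\in P).
\end{equation}

Suppose that the conclusion of Theorem~\ref{thm:A}(2) holds with $S$ purely inseparable over $R$. The first generator has the form $\alpha x+\beta y$, with $\alpha$ or $\beta$ a unit of $S$, and it has value at least $v(I)/p=p-1$. If $\beta$ were a unit, the value would be $1$. So $\alpha$ is a unit. Dividing by $\alpha$ and raising to a large power $q$, we find $h\in R$ with
\[
v(x^q+y^qh)\geq(p-1)q.
\]

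Write $x^q=\sum_{i<p}a_ix^i$ and $h=\sum_{i<p}h_ix^i$ with $a_i,h_i\in P$. The polynomial $G$ is homogeneous when $X,y,F$ have weights $p-1$, $1$, $p(p-1)$. So $a_i$ is a weighted homogeneous polynomial in $F$ and $y$ of degree $(p-1)(q-i)$. If $a_i\notin y^qP$, its term of lowest order in $y$ shows that $v(a_i+y^qh_i)\leq(p-1)(q-i)$. For $i\geq1$, this is incompatible with \eqref{eqn:orthogonal} and the last display, because $v(x)<p-1$. Therefore $a_i\in y^qP$ for all $i\geq1$.

For each of the $p-1$ roots $x'\neq x$ of the separable polynomial $G$, it follows that
\[
(x-x')^q=\sum_{i\geq1}a_i\big(x^i-(x')^i\big)\in y^q(x-x')R^+.
\]
Cancelling $x-x'$ and multiplying over these roots gives $G'(x)^{q-1}\in y^{q(p-1)}R^+\cap R=y^{q(p-1)}R$. This is a contradiction, since $G'(x)=-x^{p-2}y^{p-1}$.
\end{example}

\section{Extension to Plurisubharmonic Functions}
Let $\Oc_n$ be the ring of holomorphic germs at $0\in\C^n$, an excellent regular local ring. For an ideal $\bfr=(g_1,\dots,g_r)$, write $\log|\bfr|=\log\max_i|g_i|$, which is well defined up to $O(1)$. Let $\varphi$ be as in Theorem~\ref{thm:C}, and let $\bfr_m\subseteq\Oc_n$ be the ideal of germs $g$ such that $|g|^2e^{-2m\varphi}$ is integrable near $0$. For large $m$, it is a proper ideal of height at least $l$. We use three known facts.
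\begin{enumerate}[(a)]
\item We have $d_1\leq\dots\leq d_l$ and $c(\varphi)\geq\sum1/d_j$. See \cite{DP} for $l=n$. The general case follows by restriction to a generic $l$-plane, as in the proof of \cite[Theorem 1.4]{Ras1}. For $l=1$ it is Skoda's inequality.
\item We have $\varphi\leq\frac1m\log|\bfr_m|+O(1)$ near $0$, and $m\,c(\bfr_m)\to c(\varphi)$. This is Demailly's approximation theorem \cite[Theorem 4.2]{DK}.
\item For $j\leq l$, we have $\sigma_j(\bfr_m)=e_j(\log|\bfr_m|)\leq m^je_j(\varphi)$. For the equality, see \cite[\S1]{Ras2}. The inequality follows from (b) and the comparison theorem for Lelong numbers \cite[Chapter III, \S7]{Dem}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $\gamma=\sum1/d_j$. In any coordinates, the function $\psi=\max_{j\leq l}d_j\log|y_j|$ has $c(\psi)=\gamma$. So $\varphi\leq\psi+O(1)$ implies $c(\varphi)\leq\gamma$, and equality holds by (a).

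Conversely, suppose that $c(\varphi)=\gamma$. For large $m$, choose a valuation $v_m$ on $\Oc_n$ with $v_m(\bfr_m)=m$ and $A(v_m)=m\,c(\bfr_m)$. By (b), $A(v_m)\to\gamma$. The inequality in (b) and the analytic description of multiplier ideals give $\bfr_r\subseteq\Jc(\bfr_m^{r/m})$ for every $r$. Hence $v_m(\bfr_r)\geq r-A(v_m)$.

For each nonzero $g\in\mf$, the numbers $v_m(g)\leq A(v_m)/c((g))$ are bounded. By Tychonoff's theorem, a subnet of $(v_m)$ converges pointwise to a valuation $v$. Using Proposition~\ref{prop:JM}(iii), we get
\[
A(v)\leq\gamma,\qquad v(\bfr_r)\geq r-\gamma\quad\text{for all }r.
\]
Thus $\af_s(v)\supseteq\bfr_{s+\ceil\gamma}$ for all integers $s>0$. It follows that the center of $v$ has height at least $l$, and by (c) that $\sigma_j(v)\leq e_j(\varphi)=d_1\cdots d_j$. By Theorem~\ref{thm:valuation}, there are holomorphic coordinates $y_1,\dots,y_n$ such that $v$ is monomial in $y_1,\dots,y_l$ with weights $1/d_j$.

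Define $\psi$ in these coordinates. Then $\log|\af_s(v)|\leq s\psi+O(1)$ for $s>0$. By (b), for every integer $r>\gamma$,
\begin{equation}\label{eqn:almost}
\varphi\leq(1-\gamma/r)\psi+O(1)\quad\text{near }0,
\end{equation}
where the neighborhood and the constant depend on $r$.

To remove this dependence, rescale the coordinates and subtract a constant so that $\varphi\leq0$ on the unit polydisc. Fix a point $\xi$ of the open polydisc with all $\xi_i\neq0$. For $\operatorname{Re}\zeta>0$, put $\xi(\zeta)=(\xi_i|\xi_i|^{\zeta-1})_{1\leq i\leq n}$. Then $\xi(1)=\xi$ and $\psi(\xi(\zeta))=\psi(\xi)\operatorname{Re}\zeta$, and $\xi(\zeta)\to0$ uniformly as $\operatorname{Re}\zeta\to\infty$. The function
\[
\zeta\longmapsto\varphi(\xi(\zeta))-(1-\gamma/r)\,\psi(\xi)\operatorname{Re}\zeta
\]
is subharmonic, or identically $-\infty$, on the right half-plane. It is bounded above by \eqref{eqn:almost}, and its upper limits along the imaginary axis are at most $0$. By the Phragm\'en--Lindel\"of principle, it is nonpositive.

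Taking $\zeta=1$ and letting $r\to\infty$ gives $\varphi(\xi)\leq\psi(\xi)$. So $\varphi\leq\psi$ almost everywhere on the polydisc. As both functions are plurisubharmonic, the inequality holds everywhere.
\end{proof}

\begin{remark}
The inequality in Theorem~\ref{thm:C} cannot be replaced by an equality. For $l=n$, the function $\varphi=\log|y|-\sqrt{-\log|y|}$ has $e_j(\varphi)=1$ for all $j$ and $c(\varphi)=n$, but $\varphi-\log|y|$ is unbounded near $0$.
\end{remark}

\end{document}
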